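\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{para}[prop]{}

\newcommand{\Of}{\mathcal{O}_F}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xt}{\widetilde{\mathcal{X}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zt}{\widetilde{\mathcal{Z}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
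\DeclareMathOperator{\charpol}{charpol}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{center}
{\LARGE On the Kottwitz condition for abelian schemes\\[1mm]
with real multiplication}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract:}
Vollaard showed that the Kottwitz determinant condition defines the flat
Deligne--Pappas model of the Hilbert--Blumenthal variety of a totally real
field $F$ of degree $g$. We extend this to abelian schemes of dimension $ng$
with a polarization of arbitrary degree. The determinant condition defines a
flat Cohen--Macaulay moduli space for every $F$ if $n\le 2$, and for every $n$
if the ramification indices at $p$ are at most $2$. For $n=1$ we show that
half of the equations of the determinant condition suffice, and we determine
exactly when traces suffice.

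\medskip\noindent
{\bf Keywords:} real multiplication, determinant condition, inseparable
polarizations, local models

\medskip\noindent
{\bf Mathematics Subject Classification:} 14G35, 11G18, 14K10, 14M15

\section*{Introduction}

Fix a totally real field $F$ of degree $g$, a prime $p$ and an integer
$n\geq 1$. The prime may be $2$ and may be wildly ramified. We study abelian
schemes $A$ of relative dimension $ng$ over locally noetherian $\Zp$-schemes
$S$, together with an operation $\iota:\Of\to\End(A)$ of the ring of integers.
Four conditions will be compared.

\medskip\noindent
The Kottwitz determinant condition (K) asks that
$$\charpol(\iota(x);\Lie A)=\prod_{\varphi:F\to\overline{\mathbb Q}}
(T-\varphi(x))^n\qquad\text{for all }x\in\Of .$$
The weaker trace condition (T) asks only that
$\tr(\iota(x);\Lie A)=n\tr_{F/\mathbb Q}(x)$.

\medskip\noindent
For $n=1$, the Deligne--Pappas condition (DP) asks for an $\Of$-linear
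polarization of degree prime to $p$, \'etale locally on $S$.

\medskip\noindent
Finally, let $\lambda$ be an $\Of$-linear polarization of any degree. We say
that $(A,\iota,\lambda)$ satisfies the lifting condition (L) if, \'etale
locally on $S$, it is the pull-back of such a triple over a \emph{flat}
$\Zp$-scheme.

\medskip
Let $n=1$. Then (K) and (DP) are equivalent. This is due to Yu over a field
\cite[Proposition 2.8]{Y1}, and over an arbitrary base it is the main theorem
of Vollaard \cite[Theorem 1]{V}. Condition (DP) is closed, holds in
characteristic zero and has a flat moduli space \cite{DP,V}. So for polarized
abelian schemes Vollaard's theorem says that (K) is equivalent to (L). For
$n>1$ a polarization of degree prime to $p$ need not exist even over
$\mathbb C$, and it is in this second form that the theorem can be extended.
Let $\M^K$ be the moduli scheme over $\Zp$ of triples $(A,\iota,\lambda)$
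satisfying (K), with $\lambda$ of a fixed degree and with a level structure
prime to $p$. Put $\delta=gn(n+1)/2$.

\begin{mainthm}\label{A}
Assume that $n\le2$, or that all ramification indices of $p$ in $F$ are at
most $2$. Then (K) and (L) are equivalent, over every base and for
polarizations of every degree. The scheme $\M^K$ is Cohen--Macaulay and flat
of relative dimension $\delta$ over $\Zp$.

For arbitrary $n$ and $F$, the scheme $\M^K$ has these properties outside a
closed subset of the special fibre of dimension at most $\delta-6$.
\end{mainthm}

In particular, for a real quadratic field the equivalence holds in all
dimensions and at all primes. We expect it for every $F$, but we have not been
able to remove the exceptional set when $n\ge3$ and some ramification index is
at least $3$.

For $F=\mathbb Q$, Theorem \ref{A} is the flatness theorem of Mumford and
Norman--Oort \cite{O,NO}. If $\deg\lambda$ is prime to $p$, then $\M^K$ is
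smooth for unramified $p$ \cite{Ko}. For ramified $p$ it is then governed by
the naive local model of \cite{RZ,PR2}. G\"ortz proved that this model is
topologically flat \cite{G}; see \cite{PRS} for the flatness conjecture. When
$p$ divides $\deg\lambda$, the de Rham homology with its alternating form is
not locally constant, so that model does not apply. The analogue of Theorem
\ref{A} for definite quaternion algebras is in fact false
\cite[Remark 1.4]{Y2}.

\medskip
Our second goal is to weaken the hypothesis of Vollaard's theorem in its
original setting. At a prime of ramification index $e$, only the first
$\lfloor e/2\rfloor$ non-leading coefficients of the characteristic polynomial
of a uniformizer have to be prescribed, and none of these can be left out
(Proposition \ref{half}, Example \ref{examples}). This gives the following
criterion, in which $e_\pp$ and $f_\pp$ are the ramification index and the
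residue degree.

\begin{mainthm}\label{B}
Let $n=1$. The conditions (T) and (DP) are equivalent over all bases if and
only if every prime $\pp\mid p$ of $F$ satisfies
$$e_\pp<p,\qquad\text{or}\qquad f_\pp=1\ \text{ and }\ e_\pp<2p.$$
\end{mainthm}

To prove Theorem \ref{A} we use a local model in which the alternating form is
a variable. Let $k=\overline{\mathbb F}_p$ and $W=W(k)$, and let $B=W[t]/(E)$
for an Eisenstein polynomial $E$ of degree $e$. For a $W$-algebra $R$ let
$\Z(R)$ be the set of pairs $(\F,\psi)$ of the following kind.
\begin{enumerate}
\item $\F\subset(B\otimes R)^{2n}$ is a $B\otimes R$-submodule, locally a
direct summand over $R$, with $\charpol(t;\F)=E^n$.
\item $\psi$ is an alternating $B\otimes R$-bilinear form on
$(B\otimes R)^{2n}$, possibly degenerate, with $\psi(\F,\F)=0$.
\end{enumerate}

\begin{mainthm}\label{C}
Let $z=(\F,\psi)\in\Z(k)$. If $e\le2$, or if $(B\otimes k)^{2n}/\F$ is
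generated over $B$ by $n+2$ elements, then $\Z$ is Cohen--Macaulay and flat
over $W$ at $z$.
\end{mainthm}

Section 1 fixes notation and collects known facts on local models. In Section
2 we describe the local rings of $\M^K$ in terms of $\Z$. We then deduce
Theorem \ref{A} from Theorem \ref{C} and a dimension estimate, which is proved
in Section 3. Section 4 contains the proof of Theorem \ref{B}, and Section 5
that of Theorem \ref{C}.

\section{Notations and preliminaries}

\begin{para}
Choose a uniformizer $\pi_\pp$ for each $\pp\mid p$. Then
$$\Of\otimes W=\prod_{\tau}B_\tau,\qquad B_\tau=W[t]/(E_\tau).$$
Here $\tau$ runs through the embeddings into $k$ of the residue fields of the
primes $\pp\mid p$, the element $t$ is the image of $\pi_\pp$, and $E_\tau$ is
an Eisenstein polynomial of degree $e_\tau=e_\pp$. We have $\sum e_\tau=g$. A
subscript $\tau$ denotes the corresponding component of a module.

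The de Rham homology $H$ of $A$ is locally free of rank $2n$ over
$\Of\otimes\OO_S$ (\cite[Lemma 1.3]{R}, \cite[3.23]{RZ}). We write
$\F\subset H$ for the Hodge filtration, so that $H/\F=\Lie A$. Fix a generator
$\mathfrak d$ of the inverse different of $\Of\otimes\Zp$. The bilinear form on
$H$ given by an $\Of$-linear polarization is $\tr(\mathfrak d\psi)$ for a
unique $\Of\otimes\OO_S$-bilinear form $\psi$. The same applies to the other
values of the Dieudonn\'e crystal \cite{Me,BBM}.

The level structure in the definition of $\M^K$ is an isomorphism
$A[N]\cong(\mathbb Z/N)^{2ng}$, where $N\ge3$ is prime to $p$. Thus $\M^K$ is
a scheme of finite type over $\Zp$. In characteristic zero (K) holds by Hodge
theory, and the generic fibre of $\M^K$ is smooth of dimension $\delta$. It
follows that (K) holds over every flat base. Hence (L) implies (K).
\end{para}

\begin{lem}\label{Ktau}
Let $A$ be defined over a local artinian $W$-algebra of residue characteristic
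$p$. Then (K) holds if and only if $\charpol(t;\Lie(A)_\tau)=E_\tau^n$ for all
$\tau$, or equivalently $\charpol(t;\F_\tau)=E_\tau^n$ for all $\tau$.
\end{lem}

\begin{proof}
The product of the two characteristic polynomials is $E_\tau^{2n}$, so the last
two conditions are equivalent. They imply (K), because the characteristic
polynomial of $t$ determines that of every polynomial in $t$.

Conversely, (K) extends to $\Of\otimes\mathbb Z_p$ by continuity. Let
$\zeta\in\OO_{F_\pp}$ be a Teichm\"uller generator of the multiplicative group
of the residue field. Let $x$ have component $\zeta+\pi_\pp$ at $\pp$ and $0$
elsewhere. By Hensel's lemma the factors of the two sides of (K) belonging to
the residual root $\tau(\zeta)$ agree. After a translation of the variable,
these factors are $\charpol(t;\Lie(A)_\tau)$ and $E_\tau^n$.
\end{proof}

\begin{para}\label{models}
Fix $\tau$ and drop it from the notation. For $1\le u<r$ let $\X(r,u)$ be the
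projective $W$-scheme of $B\otimes R$-submodules $\F\subset(B\otimes R)^r$
which are locally direct summands over $R$ and satisfy $\charpol(t;\F)=E^u$.
We identify $\F$ with its inverse image $L$ in $\Lambda=R[t]^r$. Let $\Alt_r$
be the affine space, of relative dimension $e\binom r2$, of alternating
$B\otimes R$-bilinear forms on $(B\otimes R)^r$. Let
$$\Z(r,u)\subset\X(r,u)\times\Alt_r$$
be defined by $\psi(\F,\F)=0$. The scheme $\Z$ of the introduction is
$\Z(2n,n)$. Its geometric generic fibre is a vector bundle over a product of
$e$ Grassmannians, and has dimension
\begin{equation}\label{dimZ}
e\,n(n+1)/2+e\,n(2n-1).
\end{equation}

Let $W'$ be a discrete valuation ring, finite over $W$, over which
$E=\prod_{j=1}^e(t-a_j)$. Put $f_j=\prod_{i\le j}(t-a_i)$. Following Pappas and
Rapoport \cite{PR1,PR2}, let $\Xt(r,u)$ be the $W'$-scheme of chains of
$R[t]$-modules
$$\Lambda=L_0\supset L_1\supset\dots\supset L_e,\qquad
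L_j\supset(t-a_j)L_{j-1},$$
such that $U_j=L_j/(t-a_j)L_{j-1}$ is locally a direct summand of rank $u$ of
$L_{j-1}/(t-a_j)L_{j-1}$. It is a tower of Grassmann bundles. The submodules
$Q_j=(E/f_j)L_j/E\Lambda$ filter $L_e/E\Lambda$ with quotients $U_j$. Hence
$L_\bullet\mapsto L_e$ is a morphism $\pi:\Xt(r,u)\to\X(r,u)_{W'}$.
\end{para}

\begin{para}\label{known}
Let $\N_e$ be the $k$-scheme of endomorphisms $T$ of $Q=k^{ue}$ with $T^e=0$
and characteristic polynomial $t^{ue}$. Let $\widetilde\N_e$ be the variety of
pairs $(T,Q_\bullet)$, where $Q_\bullet$ is a flag with $\dim Q_j=uj$ and
$TQ_j\subset Q_{j-1}$. We will use the following results.
\begin{itemize}
\item[a)] The operator $t$ on $\F$ defines a smooth morphism from the frame
bundle of $\F$ over $\X(r,u)_k$ to $\N_e$ \cite[Theorem 4.1]{PR1}. Over this
frame bundle, $\pi$ is the base change of $\widetilde\N_e\to\N_e$.
\item[b)] $\N_e$ is reduced \cite{MWY}.
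\item[c)] $\widetilde\N_e$ is Frobenius split, and the derived direct image of
its structure sheaf is the structure sheaf of $\N_e$ (\cite{Do,MK}; see also
\cite[Chapter 5]{BK}).
\item[d)] For a partition $\nu$ of $ue$ with parts at most $e$, put
$$c(\nu)=\sum_i(i-1)\nu_i-e\binom u2 .$$
The orbit of Jordan type $\nu$ has codimension $2c(\nu)$ in $\N_e$, and the
fibres of $\widetilde\N_e$ over it have dimension $c(\nu)$ \cite{Sp}.
\end{itemize}
In particular $\X(r,u)_k$ is integral, and $R\pi_*\OO=\OO$ on the special
fibre.
\end{para}

\section{Polarized abelian schemes with real multiplication}

In this section and the next, $\X$, $\Xt$, $\Alt$ and $\Z$ denote the products
over all $\tau$ of the schemes of \ref{models} for $(r,u)=(2n,n)$. The affine
space $\Alt$ has relative dimension $h=gn(2n-1)$. The following proposition is
modelled on Mumford's count of the equations for deforming a polarization
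\cite{O}.

\begin{prop}\label{local}
Let $x=(A_0,\iota,\lambda)\in\M^K(k)$. There is a point $z\in\Z(k)$, whose
submodule is the Hodge filtration of $A_0$ in some basis of $H$, such that the
complete local ring of $\M^K_W$ at $x$ is the quotient of
$\widehat\OO_{\Z,z}$ by an ideal with $h$ generators.
\end{prop}

\begin{proof}
Let $(D,\mm)$ pro-represent the deformations of $(A_0,\iota)$ which satisfy
(K). The polarization plays no role in $D$, so the usual theory of local models
applies (\cite[Th\'eor\`eme 3.3]{DP}, \cite[Proposition 3.33]{RZ}). Together
with Lemma \ref{Ktau} it gives a trivialization $H\cong(\Of\otimes D)^{2n}$ for
which the Hodge filtration identifies $D$ with a complete local ring of $\X$.
The complete local ring of $\M^K_W$ is the largest quotient $D/I$ to which
$\lambda$ lifts.

Put $D'=D/\mm I$, and give the square-zero ideal $I/\mm I$ the trivial divided
powers. We apply Grothendieck--Messing theory modulo the powers of $\mm$ and
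pass to the limit. The polarization over $D/I$ then induces a skew-symmetric
form $b=\tr(\mathfrak d\psi')$ on $H\otimes D'$. For
$\mm I\subset\mathfrak a\subset I$, it lifts to $D/\mathfrak a$ if and only if
$\psi'(\F,\F)$ vanishes modulo $\mathfrak a$.

We claim that $\psi'$ is alternating. This needs proof only for $p=2$. Let
$y\in\Of$ be totally positive. Let $P$ be the deformation ring of $A_0$, and
$P/J$ that of the polarized abelian variety $(A_0,\lambda y)$. By \cite{O,NO},
$J$ is generated by a regular sequence and $P/J$ is flat over $W$. Hence
$P/J^2$ is flat over $W$, and the skew-symmetric form induced by $\lambda y$
over $P/J^2$ is alternating. Pulling it back along $P/J^2\to D'$ gives
$b(yv,v)=0$ for all $v$. The totally positive elements generate the additive
group of $\Of$, so $\psi'(v,v)=0$.

Lift $\psi'$ to a point $\psi\in\Alt(D)$, and let $I'\subset I$ be the ideal
defined by $\psi(\F,\F)=0$. The polarization lifts to $D/(I'+\mm I)$. Thus
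$I=I'+\mm I$, and $I=I'$ by Nakayama's lemma. So $\Spec D/I$ is the
intersection of $\Z\times_\X\Spec D$ with the graph of $\psi$ in
$\Spec D\times\Alt$. This graph is defined by $h$ equations.
\end{proof}

\begin{rem}
For $n=1$ we have $\wedge^2L=E\cdot\wedge^2\Lambda$ for every point $L$ of
$\X(2,1)$. Hence $\Z=\X\times\Alt$ and $I=0$. We recover the fact that a
polarization lifts to every deformation satisfying (K), which is the key step
in \cite{V}.
\end{rem}

Let $\widetilde\M$ be the projective $\M^K_k$-scheme which classifies, for each
$\tau$, a chain
$$H_\tau=\F_{\tau,0}\supset\F_{\tau,1}\supset\dots\supset
\F_{\tau,e_\tau}=\F_\tau$$
whose successive quotients are killed by $t$ and locally free of rank $n$. No
isotropy condition is imposed. The fibres of $\widetilde\M\to\M^K_k$ are fibres
of $\pi$, so this morphism is surjective.

\begin{prop}\label{dim}
We have $\dim\widetilde\M\le\delta$, and therefore $\dim\M^K_k\le\delta$.
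\end{prop}

We postpone the proof to Section 3 and first draw the conclusion.

\begin{thm}\label{pointwise}
Let $x=(A_0,\iota,\lambda)\in\M^K(k)$. Suppose that for every $\tau$ either
$e_\tau\le2$, or $\Lie(A_0)_\tau$ is generated over $B_\tau$ by $n+2$ elements.
Then $\M^K$ is Cohen--Macaulay and flat of relative dimension $\delta$ at $x$.
\end{thm}

\begin{proof}
Take $z$ as in Proposition \ref{local}. By Theorem \ref{C} and \eqref{dimZ},
the ring $\widehat\OO_{\Z,z}$ is Cohen--Macaulay of dimension $1+h+\delta$. Its
quotient by the $h$ generators and by $p$ has dimension at most $\delta$, by
Proposition \ref{dim}. So these $h+1$ elements form a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The module $\Lie(A_0)_\tau$ is always generated by $2n$ elements, and
$2n\le n+2$ for $n\le2$. So under the assumptions of the first part, Theorem
\ref{pointwise} applies at every point. Thus $\M^K$ is flat. A triple
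satisfying (K) is \'etale locally pulled back from $\M^K$, so it satisfies (L).

In general, the points to which Theorem \ref{pointwise} does not apply form a
closed subset of $\M^K_k$. At such a point some $\F_\tau$ has a Jordan type
$\nu$ with at most $n-3$ parts equal to $e=e_\tau$. In the formula
$$c(\nu)=\sum_{m\ge1}\bigl(e\min(m,n)-\nu_1-\dots-\nu_m\bigr)$$
all terms are non-negative, and those for $m=n-2,n-1,n$ are at least $1,2,3$.
By \ref{known} d) the fibre of $\widetilde\M$ over the point has dimension at
least $6$. By Proposition \ref{dim} the subset has dimension at most
$\delta-6$.
\end{proof}

\section{The dimension of the special fibre}

We bound the number of parameters in each step of a chain. The bound has a
correction term which depends on the elementary divisors of the polarization,
and Verschiebung makes these terms cancel.

\begin{para}
Let $L$ be a free module of rank $2n$ over a discrete valuation ring with
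uniformizer $t$, and let $\psi$ be a non-degenerate alternating form on
$L[1/t]$. Let $d_m(L,\psi)$ be the least valuation of the Pfaffian of
$(\psi(v_i,v_j))$ for $v_1,\dots,v_{2m}\in L$, and put
$$s(L,\psi)=\sum_{m=1}^nd_m(L,\psi).$$
For a subspace $U\subset L/tL$ let $L_U\subset L$ be its inverse image.
\end{para}

\begin{lem}\label{step}
Assume that the residue field is algebraically closed. Let $Y$ be a locally
closed subvariety of the Grassmannian of $n$-dimensional subspaces of $L/tL$ on
which $s(L_U,t^{-1}\psi)$ has a constant value $s'$. Then
$$\dim Y\le n(n+1)/2+2\bigl(s(L,\psi)-s'\bigr).$$
\end{lem}

\begin{proof}
We may assume that $Y$ is irreducible. Choose a general full flag in $L/tL$,
and lift it to a flag of direct summands $V_1\subset\dots\subset V_{2n}=L$.
After division by $t^{d_m(L,\psi)}$ the Pfaffian is a non-zero linear form on
$\wedge^{2m}(L/tL)$. So the Pfaffian of $\psi$ on $V_{2m}$ has valuation
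exactly $d_m(L,\psi)$.

The closure of $Y$ has positive intersection number with some Schubert variety
of codimension $\dim Y$. As the flag is general, $Y$ itself meets the
corresponding Schubert cell, say in $U$. Let $l_j$ be the length of
$V_j/(V_j\cap L_U)$. The formula for the codimension of a cell gives
$$\dim Y=\sum_{j=1}^{2n}(\min(j,n)-l_j)=\frac{n(n+1)}2+n^2-\sum_{j=1}^{2n}l_j.$$
The Pfaffian of $t^{-1}\psi$ on $V_{2m}\cap L_U$ has valuation
$d_m(L,\psi)+l_{2m}-m$. Therefore
$$l_{2m}\ge m+d_m(L_U,t^{-1}\psi)-d_m(L,\psi).$$
Since $l_j-l_{j-1}\in\{0,1\}$, we also have $2l_{2m-1}\ge l_{2m-2}+l_{2m}-1$.
With $l_0=0$ and $l_{2n}=n$ we obtain
$$\sum_{j=1}^{2n}l_j\ \ge\ 2\sum_{m=1}^nl_{2m}-n\ \ge\
n^2+2\bigl(s'-s(L,\psi)\bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{dim}]
Let $S\subset\widetilde\M$ be a smooth irreducible locally closed subvariety,
with function field $K$. Let $C$ be a Cohen ring of $K$ over $W$, and let
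$\mathbf H$ be the value on $C$ of the covariant Dieudonn\'e crystal of $A_K$.
It has a connection for which $\iota$ and $\psi$ are horizontal. Modulo $p$
this is the Gauss--Manin connection.

Each $B_\tau\otimes_WC$ is a discrete valuation ring with uniformizer $t$. So
$\mathbf H_\tau$ has a basis in which $\psi$ is a sum of blocks
$t^m\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. Thus
$$(\mathbf H,\psi)\cong(\mathbf H_0,\psi_0)\otimes_WC$$
for a free $\Of\otimes W$-module $\mathbf H_0$ with an alternating form
$\psi_0$. After shrinking $S$, the chains $\F_{\tau,j}$, written in these
bases, define a morphism $y:S\to\Xt_k$.

\emph{The image of $y$.} For a point of $\Xt_k$ over an algebraically closed
field $\kappa$, let $\mathbf L_{\tau,j}\subset\mathbf H_{0,\tau}\otimes
W(\kappa)$ be the inverse images of the members of its chains. Put
$s_{\tau,j}=s(\mathbf L_{\tau,j},t^{-j}\psi_0)$. These functions are upper
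semicontinuous. Indeed, over the Witt ring of the perfection of an affine open
subset one can choose generators of all these lattices simultaneously, and
divisibility of their Pfaffians by a power of $t$ is a closed condition.

Let $Y\subset\Xt_k$ be the locally closed subset on which all $s_{\tau,j}$ take
their generic values on $y(S)$. Applying Lemma \ref{step} to each step of the
tower $\Xt_k$ gives
$$\dim Y\le\delta+2\sum_\tau(s_{\tau,0}-s_{\tau,e_\tau}).$$
Choose a map of $W$-algebras $C\to W(\overline K)$ lifting
$K\subset\overline K$. Then $\mathbf H\otimes W(\overline K)$ is the
Dieudonn\'e module of $A_{\overline K}$. Its Verschiebung $V$ maps
$\mathbf L_{\tau',0}$ bijectively onto $\mathbf L_{\tau,e_\tau}$, where
$\tau\mapsto\tau'$ is the permutation given by Frobenius, and
$\psi(Vv,Vw)=p\,\sigma^{-1}\psi(v,w)$. Hence $s_{\tau,e_\tau}=s_{\tau',0}$, and
$\dim Y\le\delta$.

\emph{The connection matrix.} Let $G$ be the reduced Zariski closure of the
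image of $\operatorname{Aut}_{\Of\otimes W}(\mathbf H_0,\psi_0)$ in
$\GL(\mathbf H_0/p\mathbf H_0)$. It is a smooth group which acts on $\Xt_k$ and
preserves $\overline Y$. Let $\mathfrak h$ be the module of
$\Of\otimes W$-linear endomorphisms of $\mathbf H_0$ which are skew for
$\psi_0$. It is spanned by root elements and diagonal elements of the
symplectic Lie algebras. A root element $\gamma$ has square zero, so its
reduction is tangent to the curve $1+a\gamma$ in $G$. A diagonal element
$\operatorname{diag}(c,-c)$ of one block is tangent to
$\operatorname{diag}(1+ac,(1+ac)^{-1})$. Hence $\mathfrak h$ maps into
$\Lie G$. As $\psi_0$ is constant and horizontal, the connection matrix of
$\mathbf H$ has coefficients in $\mathfrak h$. So the Gauss--Manin connection
is $d+\Gamma$ with $\Gamma\in\Lie G\otimes\Omega^1_{K/k}$.

\emph{The Kodaira--Spencer map.} A derivation $\theta$ of $K/k$ defines a
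deformation of the generic point of $S$ over $K[\epsilon]$. Trivialize its de
Rham homology by the connection. Its chains then give the tangent vector
$$dy(\theta)+\Gamma(\theta)\cdot y$$
to $\Xt_k$. Suppose that this vector is zero. Then the Hodge filtration is
constant, so the abelian scheme is constant by Grothendieck--Messing theory. By
rigidity so are $\iota$, $\lambda$ and the level structure, and the chains are
constant by assumption. Thus $\theta=0$.

These tangent vectors therefore span a space of dimension $\dim S$. They lie in
the image of the differential of
$$G\times S\to\overline Y\subset\Xt_k,\qquad(\gamma,x)\mapsto\gamma\,y(x).$$
Since $G\times S$ is smooth, this differential has rank at most $\dim Y$ at
every point. Hence $\dim S\le\delta$.
\end{proof}

\section{Comparison with the trace condition}

In this section $n=1$, and we use the equivalence of (K) and (DP) from
\cite{V}. The presentation in the next proof is the one underlying the charts
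of \cite{DP} and \cite[5.10]{V}.

\begin{prop}\label{half}
Let $A$ be defined over a local artinian $W$-algebra $R$ of residue
characteristic $p$, and put $P_\tau=\charpol(t;\Lie(A)_\tau)$. Then $A$
satisfies (DP) if and only if
$$\deg(P_\tau-E_\tau)<\lceil e_\tau/2\rceil\qquad\text{for all }\tau.$$
\end{prop}

\begin{proof}
We drop $\tau$. By Lemma \ref{Ktau} we must show that the inequality forces
$P=E$. It implies that the component of $\Lie A$ has rank $e$. Over the residue
field this component is a sum of two cyclic modules of lengths $i$ and $e-i$,
with $i\le\lfloor e/2\rfloor$. Lift their generators to $x_1,x_2$. The elements
$t^mx_1$ for $m<i$ and $t^mx_2$ for $m<e-i$ form an $R$-basis. Expressing
$t^ix_1$ and $t^{e-i}x_2$ in this basis gives relations
$$ax_1+cx_2=0,\qquad bx_1+dx_2=0,$$
where $a,d\in R[t]$ are monic of degrees $i,e-i$, and $\deg b<i$,
$\deg c<e-i$. By Nakayama's lemma they generate all relations.

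Let $M=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$. The
polynomials $\det M$ and $P$ are monic generators of the same Fitting ideal, so
they are equal. Since $E$ kills the module, $E\cdot1=MM'$ for some matrix $M'$
over $R[t]$. Multiplication by the adjugate of $M$ shows that $P$ divides $Ea$,
and hence $(E-P)a$. This polynomial has degree less than $e$, so it is zero. As
$a$ is monic, $P=E$.
\end{proof}

\begin{exa}\label{examples}
The Dieudonn\'e module of a supersingular elliptic curve $\mathcal E$ over $k$
has a basis $v_1,v_2$ with $Vv_1=v_2$ and $Vv_2=pv_1$. Choose integers
$0\le m_\tau\le e_\tau$. The lattices $\langle t^{m_\tau}v_1,v_2\rangle$ form a
Dieudonn\'e submodule of the Dieudonn\'e module of $\mathcal E\otimes\Of$. It
defines an isogenous abelian variety $A$ with $\Of$-operation and with
$$\Lie(A)_\tau\cong k[t]/(t^{e_\tau-m_\tau})\oplus k[t]/(t^{m_{\tau'}}),$$
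where $\tau\mapsto\tau'$ is again the Frobenius permutation.

a) Fix $\tau$, and put $e=e_\tau$ and $i=\lfloor e/2\rfloor$. Take the chosen
integers equal to $i$ at all embeddings over the same prime as $\tau$, and
equal to $0$ elsewhere. Then $A$ satisfies (K), and
$\F_\tau=\langle t^ix_1,t^{e-i}x_2\rangle$ for some basis $x_1,x_2$ of
$H_\tau$. For $1\le m\le i$ we have
$$(t^i+\epsilon t^{i-m})(t^{e-i}-\epsilon t^{e-i-m})=t^e$$
in $k[\epsilon][t]$. So
$\langle(t^i+\epsilon t^{i-m})x_1,t^{e-i}x_2\rangle$ is a direct summand over
$k[\epsilon]$ which lifts $\F_\tau$. Keep the other components constant.
Grothendieck--Messing theory gives a deformation of $(A,\iota)$ with
$$P_\tau=t^e+\epsilon t^{e-m}.$$
It violates (K) in exactly one coefficient. Hence none of the
$\lfloor e/2\rfloor$ coefficient conditions in Proposition \ref{half} can be
omitted. For $j\ge1$ the trace of $t^j$ on the $\tau$-component is
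$-m\epsilon$ if $j=m$, and zero otherwise. If $e\ge2p$ we may take $m=p$, and
then (T) holds.

b) Suppose that $f_\pp\ge2$ and $e_\pp\ge p$. Take $m_\tau=p$ for one $\tau$
over $\pp$ and $m_\tau=0$ for all others. Two components of $\Lie A$ have
dimensions $e_\pp-p$ and $e_\pp+p$, and every other one has dimension $e_\tau$.
So (T) holds over $k$ and (K) fails.
\end{exa}

\begin{proof}[Proof of Theorem \ref{B}]
The numerical condition is necessary by Example \ref{examples}. Assume that it
holds, and let $A$ satisfy (T). Condition (K) can be checked on artinian
quotients of the local rings of $S$ and after faithfully flat extension. It is
automatic in characteristic zero. So we may work over a ring $R$ as in
Proposition \ref{half}, with algebraically closed residue field. By linearity
(T) extends to $\Of\otimes W$.

Let $r_\tau$ be the rank of $\Lie(A)_\tau$. Then $0\le r_\tau\le2e_\tau$, and
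(T) for the idempotent of $B_\tau$ gives $r_\tau\equiv e_\tau\pmod p$. So
$r_\tau=e_\tau$ if $e_\tau<p$. If $f_\pp=1$, we use that the special fibre $A_0$
has an $\Of$-linear polarization \cite[Proposition 1.12]{R}. The $p$-divisible
group $A_0[\pp^\infty]$ of height $2e_\pp$ is then isogenous to its dual, and
again $r_\tau=e_\tau$.

In both cases $\lfloor e_\tau/2\rfloor<p$. By Newton's identities, the traces
of the powers of $t$ determine the first $\lfloor e_\tau/2\rfloor$ non-leading
coefficients of $P_\tau$. These therefore agree with those of $E_\tau$, and
Proposition \ref{half} applies.
\end{proof}

\section{The local models}

We now prove Theorem \ref{C}. We fix one $\tau$ and return to the notation of
\ref{models}. We first treat $\Z(r,u)$ for $u\le2$ and arbitrary $e$, and then
$\Z(2n,n)$ for $e=2$.

\begin{prop}\label{vanish}
Let $\X=\X(r,2)_{W'}$ and $\Xt=\Xt(r,2)$. For $J\subset\{1,\dots,e\}$ put
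$\mathcal L_J=\bigotimes_{j\in J}\det U_j$.
\begin{itemize}
\item[a)] $\pi_*\OO_{\Xt}=\OO_\X$, and $R^m\pi_*\mathcal L_J=0$ for all $m>0$.
\item[b)] For every $j$, the sheaf $\pi_*\det U_j$ is generated by the images
of the local sections $x\wedge y$ with $x,y\in L_e$.
\end{itemize}
\end{prop}

\begin{proof}
The scheme $\Xt$ is flat over $W'$ and $\X$ is proper. By base change and
Nakayama's lemma it suffices to treat the special fibre, so we work over $k$.
The case $J=\emptyset$ is contained in \ref{known}.

\emph{Step 1: moving an index.} We use a variant of Demazure's argument with
$\mathbb P^1$-bundles \cite{De}. For $j<e$ the inclusion $L_{j+1}\subset L_j$
induces a map $\theta:U_{j+1}\to U_j$. We claim that for $j,j+1\notin J$ its
determinant gives an isomorphism
\begin{equation}\label{move}
R\pi_*\mathcal L_{J\cup\{j+1\}}\xrightarrow{\ \sim\ }
R\pi_*\mathcal L_{J\cup\{j\}}.
\end{equation}
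The map $\theta$ is the restriction of the surjection $L_j/tL_j\to U_j$ to the
variable plane $U_{j+1}$. So on the frame bundle of $U_j$ and $U_{j+1}$ it is a
smooth morphism to the space of $2\times2$ matrices. In particular
$\det\theta=0$ is a divisor $\Delta$, and we must show that
$R\pi_*(\mathcal L_{J\cup\{j\}}|_\Delta)=0$.

Let $\rho:\widetilde\Delta\to\Delta$ classify lines $l\subset U_{j+1}$ and
$l'\subset U_j$ with $\theta(l)=0$ and $\theta(U_{j+1})\subset l'$. On the frame
bundle this is a smooth base change of the blow-up of the cone $ad=bc$ in its
vertex. Hence $R\rho_*\OO=\OO_\Delta$.

Write $l=tL^+/tL_j$ and $l'=L^-/tL_{j-1}$. The conditions on the chain and the
two lines which involve $L_j$ become
$$tL_{j-1}\subset L^-\subset L_j\subset L^+\subset L_{j-1},\qquad
tL^+\subset L_{j+1}\subset L^-.$$
Given $L^\pm$ and the other $L_i$, the line $L_j/L^-$ in the plane $L^+/L^-$ is
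arbitrary. So forgetting $L_j$ makes $\widetilde\Delta$ a $\mathbb P^1$-bundle,
and $\pi\rho$ factors through its base. On the fibres $\mathcal L_J$ is trivial
and $\det U_j$ has degree $-1$. This proves \eqref{move}.

\emph{Step 2: proof of a).} By \eqref{move} we may assume that
$J=\{i+1,\dots,e\}$. By \ref{known} a) we must then show that $\det(Q/Q_i)$ has
no higher cohomology on $\widetilde\N_e$. Let $Y$ be the variety of pairs
$(T,Q_i)$ such that $T$ preserves $Q_i$ and induces points of $\N_i$ on $Q_i$
and of $\N_{e-i}$ on $Q/Q_i$. Locally on the Grassmannian, the map
$\widetilde\N_e\to Y$ is the product of $\widetilde\N_i\to\N_i$, of
$\widetilde\N_{e-i}\to\N_{e-i}$ and of an identity map. By \ref{known} c) the
derived direct image of the structure sheaf is $\OO_Y$, and so $Y$ is Frobenius
split. Now $Y$ is projective over an affine variety and $\det(Q/Q_i)$ is ample
on it. The splitting embeds its higher cohomology into that of arbitrarily high
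powers, so this cohomology vanishes.

\emph{Step 3: proof of b).} The maps $\det\theta$ are compatible with the maps
from $\wedge^2L_e$. So by \eqref{move} we may assume that $j=e$. Consider the
partial affine flag variety of pairs of lattices $tL'\subset L\subset L'$ with
$\dim L/tL'=2$. Let $Y'$ be the locus where $L\in\X_k$. It is the Grassmann
bundle of rank two quotients of $L/tL$ over $\X_k$. Let $Y''\subset Y'$ be the
image of $\Xt_k$ under $L_\bullet\mapsto(L_{e-1},L_e)$. It is a Grassmann
bundle over the analogue of $\X_k$ for $e-1$. By \ref{known}, the direct image
of $\OO_{\Xt_k}$ is $\OO_{Y''}$.

Both $Y'$ and $Y''$ are integral and stable under $\GL_r(k[[t]])$, so they are
Schubert varieties. Therefore $Y'$ is Frobenius split compatibly with $Y''$
\cite[\S4]{Fa}, and sections of ample line bundles on $Y'$ restrict
surjectively to $Y''$ \cite[Theorem 1.2.8]{BK}. Apply this to $\det(L/tL')$,
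twisted by high powers of an ample bundle on $\X_k$. It follows that
$\wedge^2(L/tL)\to\pi_*\det U_e$ is surjective.
\end{proof}

\begin{prop}\label{ranktwo}
For $u\le2$ the scheme $\Z(r,u)$ is Gorenstein and flat over $W$ along its
special fibre.
\end{prop}

\begin{proof}
We may extend scalars to $W'$, and we omit $(r,u)$ from the notation. Let
$\Zt\subset\Xt\times\Alt_r$ be defined by
\begin{equation}\label{isotropy}
\psi(L_j,L_j)\equiv0\pmod{f_j},\qquad j=1,\dots,e.
\end{equation}
The condition for $j=e$ says that $\Zt$ maps to $\Z$. We compute
$R\pi_*\OO_{\Zt}$ from a Koszul complex, as in the method of Kempf and Weyman
\cite{We}.

\emph{The equations.} On an affine open subset $\Spec R$ of $\Xt$ put
$$\A_j=f_j^{-1}\wedge^2_{R[t]}L_j\ \subset\ (\wedge^2\Lambda)[1/E].$$
The image of $\wedge^2L_j$ in $\wedge^2(L_{j-1}/(t-a_j)L_{j-1})$ is
$\wedge^2U_j$. Hence $\A_j/(\A_{j-1}\cap\A_j)\cong\wedge^2U_j$. Starting from
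$\xi_0=0$, define $R[t]$-modules $\xi_j$ with maps $q_j:\A_j\to\xi_j$ by letting
$\xi_j$ be the push-out of
$$\xi_{j-1}\xleftarrow{\ q_{j-1}\ }\A_{j-1}\cap\A_j\longrightarrow\A_j.$$
There are exact sequences $0\to\xi_{j-1}\to\xi_j\to\wedge^2U_j\to0$. So
$\xi=\xi_e$ is a vector bundle of rank $e\binom u2$ on $\Xt$.

Over $\Xt\times\Alt_r$, the form $\psi$ defines maps $\A_j\to R[t][1/E]/R[t]$.
They agree on the intersections and vanish on $\A_0$, so they give an
$R[t]$-linear map on $\xi$. Compose it with $\Res$, the coefficient of $t^{-1}$
in the expansion at infinity. We obtain a map $\sigma:\xi\to\OO$. An element
$w$ of $R[t][1/E]/R[t]$ vanishes if and only if $\Res(t^mw)=0$ for all
$m\geq0$. Hence the zero scheme of $\sigma$ is $\Zt$.

\emph{The codimension.} If $u=1$, then $\xi=0$. Let $u=2$. By \ref{known} d),
the locus in $\Xt_k$ where $\F$ has Jordan type $\nu$ has codimension
$$c(\nu)\ge\nu_2+2(2e-\nu_1-\nu_2)-e.$$
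At each of its points $\F$ is generated by elements $t^{e-\nu_i}x_i$, for a
basis $x_i$ of $(B\otimes k)^r$. So \eqref{isotropy} imposes at least
$\nu_1+\nu_2-e$ linear conditions on $\psi(x_1,x_2)$. The two contributions add
up to at least $2e-\nu_1\ge e$. Thus $\Zt_k$ has codimension
$\operatorname{rk}\xi$ in the smooth variety $(\Xt\times\Alt_r)_k$. Near the
special fibre, $\Zt$ is therefore a flat local complete intersection, and the
Koszul complex $\wedge^\bullet\xi$ resolves $\OO_{\Zt}$.

\emph{The direct image.} For $u=2$ the bundle $\wedge^i\xi$ is filtered by the
$\mathcal L_J$ with $|J|=i$. By Proposition \ref{vanish} a), $R\pi_*\OO_{\Zt}$
is represented by the complex $\pi_*\wedge^\bullet\xi$, which lies in degrees
$\le0$. So it is concentrated in degree zero and equals
$\OO_{\X\times\Alt_r}/\sigma(\pi_*\xi)$.

By Proposition \ref{vanish} b) and induction on $j$, the sheaf $\pi_*\xi$ is
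generated by the sections $q_j(f_j^{-1}x\wedge y)$ with $x,y\in L_e$ and
$1\le j\le e$. Their images $\Res(\psi(x,y)/f_j)$ lie in the ideal of $\Z$.
Conversely, this ideal maps to zero in $\pi_*\OO_{\Zt}$. Hence
$$R\pi_*\OO_{\Zt}=\OO_\Z.$$
For $u=1$ the same equality follows from \ref{known} and Nakayama's lemma,
since then $\Zt=\Xt\times\Alt_r$. In particular $\Z$ is flat.

Finally,
$$\omega_{\Xt/W'}=\det(L_e/E\Lambda)^{r-u}\otimes\det(\Lambda/L_e)^{-u},\qquad
\det\xi=\det(L_e/E\Lambda)^{u-1}.$$
By adjunction the dualizing sheaf of $\Zt$ is the pull-back of a line bundle on
$\Z$. By Grothendieck duality and the projection formula, the dualizing complex
of $\Z$ is a shift of this line bundle. So $\Z$ is Gorenstein.
\end{proof}

\begin{para}\label{cones}
For $e=2$ we degenerate the special fibre to a multicone over a Schubert
variety. Straightening laws have been applied to a closely related scheme by
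Koh \cite{Koh}. We need the following results, which hold in every
characteristic. Let $(V,\omega)$ be a symplectic space of dimension $4n$ over
$k$. For $\alpha\in\wedge^2V$ let $\alpha^{(i)}\in\wedge^{2i}V$ be the divided
power. Its coordinates are the Pfaffians of size $2i$ of $\alpha$.
\begin{itemize}
\item[a)] Filter the polynomial ring $k[\wedge^2V]$ by giving the Pfaffians of
size $2i$ the weight $i(4n-i)$. In the associated graded ring the Pfaffians
satisfy the relations of the multihomogeneous coordinate ring of the variety of
flags $\Pi_2\subset\Pi_4\subset\dots\subset\Pi_{4n}=V$, where
$\dim\Pi_{2i}=2i$. This is the straightening law of \cite[\S6]{DCP}. Its
additional terms have a longer first row, and hence smaller weight, because the
weight is strictly concave.
\item[b)] The multihomogeneous coordinate ring of the variety of isotropic
flags $\Pi_2\subset\dots\subset\Pi_{2n}$ is the quotient of this flag ring by
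linear forms. These are the coordinates on $\wedge^{2i}V$ for $i>n$, and the
coordinates of the contractions with the divided powers $\omega^{(j)}$,
$j\ge1$ \cite{DC}.
\item[c)] The multihomogeneous coordinate ring of a Schubert variety is a
Cohen--Macaulay domain. It is the quotient of the ring of the ambient flag
variety by the linear forms vanishing on the Schubert variety \cite{KR}.
\end{itemize}
\end{para}

\begin{prop}\label{square}
Let $Z$ be the $k$-scheme of pairs $(T,S)$ of $2n\times2n$ matrices, with $S$
alternating, such that
$$T^2=0,\qquad\charpol(T)=t^{2n},\qquad {}^tT\,S+ST=0.$$
Then $Z$ is integral and Cohen--Macaulay.
\end{prop}

\begin{proof}
Let $V=Q\oplus Q^*$ with $Q=k^{2n}$ and the standard symplectic form, and put
$V_0=Q^*$. Use $\omega$ to view elements of $\wedge^2V$ as endomorphisms of
$V$. We normalize so that, for a symplectic basis $v_i,w_i$, the element
$v_i\wedge w_i$ is the projection onto $\langle v_i,w_i\rangle$ and has
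contraction $1$ with $\omega$. The endomorphism
$$\Theta=\begin{pmatrix}T&0\\S&{}^tT\end{pmatrix}$$
corresponds to an element $\alpha\in V_0\wedge V$. This embeds $Z$ into
$\wedge^2V$. On $Z$ we have $\Theta^2=0$ and
\begin{equation}\label{half2}
\alpha^{(i)}\in\wedge^iV_0\wedge\wedge^iV.
\end{equation}

\emph{The contractions vanish.} Put $\exp\alpha=\sum\alpha^{(i)}$, and let $s$
be a variable. For every $\alpha\in\wedge^2V$, with endomorphism $\Theta$, one
has
$$\sum_{j\ge0}s^j\,\omega^{(j)}\lrcorner\exp\alpha=q(s)\exp\alpha_s.$$
Here $\alpha_s$ corresponds to $\Theta(1+s\Theta)^{-1}$, and $q$ is the
universal polynomial with $q(0)=1$ and $q^2=\det(1+s\Theta)$. This is an
identity over $\mathbb Z$, so it can be checked over $\mathbb C$ on the dense
set of symplectic conjugates of elements $\sum c_i\,v_i\wedge w_i$. There both
sides equal $\prod(1+sc_i+c_i\,v_i\wedge w_i)$.

For $\Theta$ of the above block form, $q(s)=\det(1+sT)$ identically over
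$\mathbb Z$. So on $Z$ we have $q=1$ and $\alpha_s=\alpha$. Hence
$\omega^{(j)}\lrcorner\,\alpha^{(i)}=0$ for all $j\ge1$. These contractions are
the divided powers of the lowering operator for the Lefschetz action of
$\mathrm{SL}_2$ on $\wedge V$. A vector of positive weight which is killed by
all of them is zero. Thus also $\alpha^{(i)}=0$ for $i>n$.

By \ref{cones} b), for $i\le n$ the element $\alpha^{(i)}$ takes values in the
span $M_i\subset\wedge^{2i}V$ of the Pl\"ucker vectors of isotropic subspaces.
This span is a fundamental Weyl module of $\mathrm{Sp}(V)$.

\emph{The Schubert variety.} Let $Y$ be the closure of the set of isotropic
flags $\Pi_2\subset\dots\subset\Pi_{2n}$ with $\dim(\Pi_{2i}\cap V_0)=i$ for all
$i$. Given $\Pi_{2i-2}$, put $m=n-i+1$. Choosing $\Pi_{2i}$ means choosing, in a
symplectic space of dimension $4m$, an isotropic plane which meets a given
Lagrangian in a line. These planes form an irreducible variety of dimension
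$(2m-1)+(4m-3)$. So $Y$ is irreducible of dimension
$\sum_{m=1}^n(6m-4)=3n^2-n$. It is stable under the stabilizer of $V_0$, hence
a Schubert variety. Its image in the $i$-th isotropic Grassmannian is the locus
$\dim(\Pi_{2i}\cap V_0)\ge i$.

The restriction of $M_i$ to the Levi subgroup $\GL(Q)$ has a Weyl filtration
\cite{Ma}. It is the direct sum of its parts in $\wedge^aV_0\otimes\wedge^bQ$,
where $a+b=2i$. In characteristic zero these parts are the irreducible modules
of traceless tensors. So each part is a Weyl module for $\GL(Q)$, generated by
its highest weight vector. That vector is the Pl\"ucker vector of an isotropic
subspace meeting $V_0$ in dimension $a$. Hence the Pl\"ucker vectors of the
points of $Y$ span $M_i\cap(\wedge^iV_0\wedge\wedge^iV)$. By \eqref{half2},
every linear form which vanishes on $Y$ vanishes on $\alpha^{(i)}$.

\emph{The degeneration.} Give $k[Z]$ the filtration induced by \ref{cones} a).
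By \ref{cones} and the above, $\operatorname{gr}k[Z]$ is a quotient of the
multihomogeneous coordinate ring of $Y$. That ring is a Cohen--Macaulay domain
of dimension $\dim Y+n=3n^2$.

On the other hand, the matrices $T$ of rank $n$ with $T^2=0$ form an orbit of
dimension $2n^2$, and for each of them $S$ ranges over a space of dimension
$n^2$. So $\dim Z\ge3n^2$. The rings $k[Z]$ and $\operatorname{gr}k[Z]$ have
the same Hilbert function for the usual grading, and thus the same dimension.
The quotient map is therefore an isomorphism. Since $\operatorname{gr}k[Z]$ is
a Cohen--Macaulay domain, so is $k[Z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose first that $(B\otimes k)^{2n}/\F$ is generated by $n+2$ elements. This
includes the case $e=1$. For $n\le2$ we apply Proposition \ref{ranktwo}. For
$n>2$ let $\X'\to\X(2n,n)$ classify the bases of $(B\otimes R)^{2n}$ whose first
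$n-2$ vectors lie in $\F$. It is open in a vector bundle, and by assumption its
image contains the given point. In such a basis
$$\F=(B\otimes R)^{n-2}\oplus\F^0,\qquad\F^0\in\X(n+2,2)(R).$$
So $\X'$ is the product of $\X(n+2,2)$ with the smooth scheme of all bases.

Decompose $\psi$ into blocks accordingly. The condition $\psi(\F,\F)=0$ says
that the first diagonal block vanishes, that the second diagonal block defines
together with $\F^0$ a point of $\Z(n+2,2)$, and that the off-diagonal block
consists of $n-2$ elements of
$$\Hom_{B\otimes R}\bigl((B\otimes R)^{n+2}/\F^0,B\otimes R\bigr)\cong
\Hom_R\bigl((B\otimes R)^{n+2}/\F^0,R\bigr).$$
The right hand side is a vector bundle. Thus $\Z\times_{\X(2n,n)}\X'$ is smooth
over both $\Z$ and $\Z(n+2,2)$, and Proposition \ref{ranktwo} gives the result.

Now let $e=2$. The special fibre of $\X(2n,n)$ has an open subset consisting of
the submodules
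$$\F=\{tx+Tx\mid x\in R^{2n}\},\qquad T^2=0,\quad\charpol(T)=t^{2n}.$$
All Jordan types occur in it, so its translates under $\GL_{2n}(B\otimes k)$
cover the special fibre. Write $\psi=\psi_0+t\psi_1$, and $\psi_1=C-{}^tC$ with
$C$ strictly upper triangular. Then $\psi(\F,\F)=0$ means
$${}^tT\psi_0T=0,\qquad{}^tT\psi_0+\psi_0T+{}^tT\psi_1T=0.$$
The first equation follows from the second on multiplying by $T$. In terms of
the alternating matrix $S=\psi_0+CT-{}^t(CT)$, the second reads
${}^tT\,S+ST=0$. So over this open subset $\Z_k$ is the product of $Z$ with an
affine space.

By Proposition \ref{square}, $\Z_k$ is reduced and Cohen--Macaulay, and $\F$ is
a free $B\otimes R$-module at its generic points. There $\Z$ is smooth over
$W$. Hence the flat closure of the generic fibre in $\Z$ has the same special
fibre as $\Z$. Its ideal $\mathcal I$ therefore satisfies
$\mathcal I=p\mathcal I$, and vanishes along the special fibre. So $\Z$ is flat
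and Cohen--Macaulay at $z$.
\end{proof}

\end{document}
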